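# Robust Auction Design against the Best Price

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller with unlimited supply faces $n$ buyers and has only partial information about their values, such as bounds $[a,b]$. She chooses a dominant-strategy mechanism and compares her revenue with that of the best single price in hindsight. With one buyer this is the classical minimax pricing problem. With many buyers it is a basic problem of prior-free auction design, in which the order of the optimal loss was known but its value was not.

We determine the minimax regret and the maximin ratio exactly, for every $n$, under any side information that is convex and closed under raising values. This covers the support and lower bounds on moments, quantiles or the whole demand curve. Such information matters only through the monopoly revenue that it guarantees. Arbitrary dependence across buyers is no worse for the seller than i.i.d. equal-revenue values. With only an upper bound $b$, the minimax regret is $b/e$, $b/2$ and $(10+\sqrt2)b/18$ for one, two and three buyers, and it is asymptotic to $b\sqrt{n/(2\pi)}$.

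We then treat limited supply and several goods. For multidimensional buyers and any parametric class of menus as the benchmark, we identify the leading constant of the minimax regret over all dominant-strategy mechanisms. It is attained by a sampling auction whose sampling rate is the square of a uniform random variable.

## 1 Introduction

How much revenue does a seller lose because she does not know demand? Robust auction design studies this question by comparing a mechanism with a better-informed benchmark in the worst case. Anunrojwong, Balseiro and Besbes (2023) solve the problem for one item and i.i.d. values in $[a,b]$, with the highest value as the benchmark. They ask what happens under other side information, and under benchmarks closer to the revenue of a seller who knows the distribution.

The highest value has two readings. It is the total surplus, and it is also the revenue of the best price in hindsight. The two readings separate once there are several units. Anunrojwong (2026) solves the multi-unit problem under the first. With a unit for every buyer and values in $[0,1]$, the regret is then $n/e$, and the seller gains nothing by using one buyer's bid to price another. A seller who knew the worst-case distribution would suffer the same loss.

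We study the second reading. With unlimited supply and i.i.d. values, the best price in hindsight earns at least as much in expectation as the Bayesian optimal auction. Regret against it is sublinear in $n$, and a good mechanism must learn demand from the bids without compromising incentives. This is the model of Goldberg, Hartline and Wright (2001) with bounded values. To our knowledge, its minimax regret was known exactly only for one buyer. Table 1 places our results.

| Supply and values | Benchmark | Exact solution |
|---|---|---|
| one buyer, $[a,b]$ | her value | Bergemann and Schlag (2008); Eren and Maglaras (2010) |
| one item, $[a,b]$ | highest value | Anunrojwong et al. (2023) |
| $k$ units, $[a,b]$ | total surplus | Anunrojwong (2026) |
| unlimited, unbounded values | best price with at least two sales | Chen, Gravin and Lu (2014), ratio only |
| unlimited, $[a,b]$ or other side information | best price | **this paper**, regret and ratio |

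*Table 1: The closest exact results.*

### 1.1 Summary of Main Contributions

**The exact minimax value.** Theorem 1 gives the minimax regret and the maximin ratio for every $n$, as one-dimensional integrals of a binomial probability. The seller's guarantee holds under arbitrary dependence, and an i.i.d. distribution shows that it cannot be improved.

**The value of side information.** The theorem covers all convex side information that is closed under raising values. Each such piece of information is worth exactly as much as a particular lower bound on the support. There are two regimes. Weak information has no value. Strong information is used by sometimes ignoring the bids and posting a safe price.

**Methodology.** The main step is a correlation inequality (Proposition 1). Under equal-revenue values, we subtract a suitable martingale term from the benchmark and show that the result is negatively correlated with every increasing event. A monotone iteration converts this inequality into an auction.

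**Limited supply and several goods.** Theorem 2 carries the solution to $k$ units. Theorem 3 treats multidimensional buyers and any parametric class of menus. One sampling rule is asymptotically minimax for all these classes, against all dominant-strategy mechanisms.

### 1.2 Related Work

**Robust Mechanism Design.** Theorem 1 extends the one-buyer results of Bergemann and Schlag (2008) and Eren and Maglaras (2010) to any number of buyers. We take the unified treatment of regret and ratio from Anunrojwong et al. (2023). Our results do not contain theirs, since a single item sold to i.i.d. buyers is a different problem. Segal (2003) studies inference of demand from bids in large markets.

**Prior-Free Auctions.** Equal-revenue lower bounds go back to Goldberg, Hartline, Karlin and Saks (2004). The work closest to ours in technique is Chen, Gravin and Lu (2014). They show that a monotone revenue target is attainable exactly when an inequality holds on every upper set, and they deduce the optimal ratio, about $2.42$, against the best price with at least two sales. Lemma 3 is their characterization, with a short proof included for completeness. In their application the critical upper set is the whole space. For regret with bounded values it is not, and identifying it is our main task.

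**Mechanism Design via Learning.** Balcan, Blum, Hartline and Mansour (2008) analyze random sampling auctions for general classes of offers. Their bounds give a loss of order $\sqrt n$ times a complexity term. Theorem 3 identifies the exact complexity term and an auction that attains it. The sampling rule was suggested by the Ornstein–Uhlenbeck solution of Stein's equation, although the proof does not use that equation.

## 2 Problem Formulation

**Seller's Problem.** There are $n$ buyers, each of whom wants one unit. Supply is unlimited and costless. We normalize the upper bound on values to $b=1$. A mechanism $m$ specifies Borel allocation probabilities and expected payments. It must be dominant-strategy incentive compatible (DSIC) and individually rational, in expectation over its own randomization. We write $\mathrm{Rev}(m,v)$ for its expected revenue at the profile $v$. Offering each buyer a random price that depends only on the other bids gives such a mechanism.

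**Seller's Objective.** For a profile $v$ of any length, let
$$N_t(v)=\#\{i:v_i\ge t\},\qquad N(v)=N_1(v),\qquad f(v)=\max_{0\le t\le1}tN_t(v).$$
The benchmark $f$ is continuous and nondecreasing, and $f\ge N$. For a class $\mathcal F$ of joint distributions and $\lambda\in(0,1]$, the minimax $\lambda$-regret is
$$R_\lambda(\mathcal F)=\inf_m\sup_{\mathbf F\in\mathcal F}\mathbb E_{\mathbf F}\big[\lambda f(v)-\mathrm{Rev}(m,v)\big].$$
The minimax regret is $R_1$. The maximin ratio is $\sup_m\inf_{\mathbf F}\mathbb E_{\mathbf F}[\mathrm{Rev}]/\mathbb E_{\mathbf F}[f]$.

**Admissible distributions.**

**Definition 1.** *Side information* is a nonempty convex set $\mathcal G$ of distributions on $[0,1]$ that contains every distribution first-order dominating one of its members. Its *guaranteed revenue* is
$$c_0=\inf_{F\in\mathcal G}\ \max_t\ tF([t,1]).$$
A class $\mathcal F$ is *admissible* for $\mathcal G$ if it contains $F^n$ for every $F\in\mathcal G$, and the average of the $n$ marginals of each of its members lies in $\mathcal G$.

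Thus $\mathcal F$ may consist of i.i.d. distributions only, or it may allow arbitrary dependence. Three examples are the following.

- If values lie in $[a,1]$, then $c_0=a$.
- If the mean is at least $\bar v>0$, then $c_0(1+\ln(1/c_0))=\bar v$.
- If $F([t,1])\ge L(t)$ for all $t$, as with known quantiles or a lower confidence band from samples, then $c_0=\sup_t tL(t)$.

## 3 Optimal Mechanisms over the Class of All DSIC Mechanisms

Our formulas are built from one binomial probability.

**Definition 2.** For $j\ge1$ and $0\le y<j$, let
$$\pi_j(y)=\Pr\big(\mathrm{Bin}(j-1,y/j)=\lfloor y\rfloor\big),$$
and let $\pi_j(j)=1$. For $0<x\le j$, let
$$A_j(x)=x\Big(1+\int_x^j\frac{\pi_j(y)}y\,dy\Big),\qquad \beta_j(x)=A_j'(x)=1-\pi_j(x)+\int_x^j\frac{\pi_j(y)}y\,dy .$$
Set $A_j(0)=0$, and $\beta_j(x)=0$ for $x>j$. Let $x_\lambda\in(0,n)$ be the solution of $\lambda\beta_n(x)=1$, which is unique by Lemma 1 below.

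**Theorem 1 (Main Theorem).** *Let $\mathcal F$ be admissible for side information with guaranteed revenue $c_0$. For every $n\ge1$ and $\lambda\in(0,1]$,*
$$R_\lambda(\mathcal F)=\max_{nc_0\le x\le n}\{\lambda A_n(x)-x\}.$$

- *(Low information.) If $nc_0\le x_\lambda$, the value is $\lambda x_\lambda\pi_n(x_\lambda)$.*
- *(High information.) If $nc_0\ge x_\lambda$, the value is $\lambda A_n(nc_0)-nc_0$.*

*If $c_0>0$, the maximin ratio is*
$$\Big(1+\int_{nc_0}^n\frac{\pi_n(y)}y\,dy\Big)^{-1}.$$

The proof constructs, for every $\varepsilon>0$, an auction within $\varepsilon$ of the minimax value. Section 3.1 gives the proof and Section 3.2 discusses the solution.

### 3.1 Proof of the Main Theorem

We first compute what Nature can achieve with equal-revenue values. We then prove an inequality on upper sets, convert it into an auction, and add the side information.

#### 3.1.1 Nature's Distribution

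For $t\in(0,1]$, let $\mu_t$ be the distribution on $[t,1]$ with $\mu_t([s,1])=t/s$. It is $t$ times the restriction to $[t,1]$ of the measure $w$ that has density $s^{-2}$ on $(0,1)$ and a unit atom at $1$. We use two facts about i.i.d. draws from $\mu_t$.

- Let $s\ge t$. Given which buyers have values at least $s$, and given the values of the others, the former are i.i.d. $\mu_s$.
- The path $s\mapsto sN_s$ is left-continuous and jumps only downward. If it reaches a level $z$ that is at least its value at $t$, it first does so at a price $z/J$ at which exactly $J$ buyers remain. Whether this happens for a given $J$ is determined by the information in the first fact with $s=z/J$.

**Lemma 1.**

1. *If $j$ values are i.i.d. $\mu_{x/j}$, then $\mathbb Ef=A_j(x)$.*
2. *On $(0,j]$, the function $\beta_j$ is continuous and strictly decreases from $\infty$ to $0$.*
3. *If $j\le n$, then $\beta_j\le\beta_n$.*

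The proof is in Appendix A.

Suppose $c_0<c\le1$. Some $F\in\mathcal G$ satisfies $F([t,1])\le c/t$ for all $t$. Then $\mu_c$ dominates $F$, so $\mu_c\in\mathcal G$. Also $\mu_1\in\mathcal G$ always. Under $\mu_c^n$, whatever the other bids, no mechanism collects more from a buyer in expectation than the monopoly revenue $c$ (Myerson 1981). Hence, by continuity,
$$R_\lambda(\mathcal F)\ge\max_{nc_0\le x\le n}\{\lambda A_n(x)-x\}.\tag{1}$$
Likewise, the maximin ratio is at most $nc_0/A_n(nc_0)$.

#### 3.1.2 An Inequality for Upper Sets

Fix $x\in(0,n)$ and define the revenue target
$$\varphi_x(v)=x+\frac{f(v)-A_n(x)}{\beta_n(x)}.$$
A set $S$ is an *upper set* if $v\in S$ and $v'\ge v$ imply $v'\in S$.

**Proposition 1.** *Let $v\sim\mu_t^n$ with $t\in(0,1]$. For every Borel upper set $S\subseteq[t,1]^n$,*
$$\mathbb E[\varphi_x1_S]\le\mathbb E[N1_S].$$

We first bound the contribution of one buyer. Write $\vee$ for the maximum, and let $U_j(t,M)=\mathbb E[M\vee f(v)]$ for $v\sim\mu_t^j$, with $U_0(t,M)=M$.

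**Lemma 2.** *For $1\le j\le n$, $0<t<1$ and $M\ge0$, we have $\partial_tU_j(t,M)\le j\beta_n(M\vee jt)$.*

*Proof.* We have $U_j=t^j\int_{[t,1]^j}(M\vee f)\,dw^j$, and $f(t,v')=jt\vee f(v')$ for $v'\in[t,1]^{j-1}$. Differentiating gives
$$\partial_tU_j(t,M)=\frac jt\big[U_j(t,M\vee jt)-U_{j-1}(t,M\vee jt)\big].\tag{2}$$
Since $U_j(t,0)=A_j(jt)$, the case $M=0$ yields
$$U_j(t,jt)-U_{j-1}(t,jt)=t\beta_j(jt).\tag{3}$$

By (2), it suffices to show that $U_j(t,M)-U_{j-1}(t,M)\le t\beta_n(M)$ for $M\ge jt$. This difference is the expected effect on $M\vee f$ of adding one buyer to $j-1$ others, whose values we call $v'$.

Let $\sigma$ be the first $s\in[t,1)$ with $s(1+N_s(v'))\ge M$. If there is none, the added buyer has no effect. Otherwise $\sigma=M/J$, where $J=1+N_\sigma(v')\le j$. Prices below $\sigma$ earn at most $M$ even with the added buyer. She therefore has an effect only if her value is at least $\sigma$, which has probability $t/\sigma$. In that event the $J$ remaining values are i.i.d. $\mu_\sigma$, and by (3) her expected effect is $\sigma\beta_J(M)$. Thus
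$$U_j(t,M)-U_{j-1}(t,M)=t\,\mathbb E[\beta_J(M);\ \sigma\text{ exists}]\le t\beta_n(M),$$
by Lemma 1(3). ∎

*Proof of Proposition 1.*

**Step 1: a correction term.** For $M>0$, define
$$h(M)=\beta_n(\min\{M,x\}),\qquad H(M)=\int_0^Mh,\qquad T(M,y)=H(M)-(M-y)h(M).$$
Then $h\ge\beta_n$, so $H\ge A_n$ on $[0,n]$, with equality on $[0,x]$. The function $T$ is of the type introduced by Azéma and Yor (1979). Let $\nu=-dh$, a nonnegative atomless measure carried by $(0,x]$. For $M'\ge M$,
$$T(M',y)=T(M,y)+\int_M^{M'}(z-y)\,\nu(dz).\tag{4}$$

Let $v\sim\mu_t^j$ and $z>jt$. Given that the first price earning $z$ is $z/J$, the conditional mean of $N$ is $J\cdot z/J=z$. Hence $\mathbb E[(z-N)1\{f\ge z\}]=0$. Also $\mathbb EN=jt$. By (4),
$$\mathbb E\,T(M\vee f,N)=T(M\vee jt,\,jt).\tag{5}$$

**Step 2: monotonicity.** For $M>0$, let
$$\Psi_M(v)=M\vee f(v)-T(M\vee f(v),N(v)),\qquad V_j(t,M)=\mathbb E_{\mu_t^j}\Psi_M .$$
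By (5), $V_j(t,M)=U_j(t,M)-T(M\vee jt,jt)$. The derivative of $T(M\vee jt,jt)$ in $t$ is $jh(M\vee jt)$. Lemma 2 and continuity at $t=1$ show that
$$V_j(t,M)\text{ is nonincreasing in }t\in(0,1],\qquad j\le n.\tag{6}$$

**Step 3: negative correlation.** We claim that for $0\le j\le n$, $t\in(0,1]$, $M>0$ and every Borel upper set $S\subseteq[t,1]^j$,
$$\mathbb E_{\mu_t^j}[\Psi_M1_S]\le V_j(t,M)\,\mu_t^j(S).\tag{7}$$
The case $j=0$ is trivial. Let $j\ge1$, assume the claim for $j-1$, and let $W=\min_iv_i$.

Condition on $W=s<1$ and on the almost surely unique buyer $i$ who attains it. The other values are i.i.d. $\mu_s$, we have $\Psi_M(v)=\Psi_{M\vee js}(v_{-i})$, and the section of $S$ is an upper set. Apply the induction hypothesis and average over $i$. This gives
$$\mathbb E[\Psi_M1_S\mid W]\le\mathbb E[\Psi_M\mid W]\,\psi(W),$$
where
$$\psi(s)=\Pr(S\mid W=s)=\frac1j\sum_i\mu_s^{j-1}\{v_{-i}:(s,v_{-i})\in S\}.$$
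When $W=1$ the profile is determined, so the inequality holds there too.

The function $\psi$ is nondecreasing, because $S$ is an upper set and $\mu_s$ increases stochastically in $s$. Up to a null set, each event $\{\psi(W)>u\}$ is therefore empty or equal to $\{W\ge s\}$ for some $s\in[t,1]$. Given $W\ge s$, the values are i.i.d. $\mu_s$. By (6),
$$\mathbb E[\Psi_M;\,W\ge s]=V_j(s,M)\Pr(W\ge s)\le V_j(t,M)\Pr(W\ge s).$$
Integrating over $u\in[0,1]$ gives $\mathbb E[\Psi_M\psi(W)]\le V_j(t,M)\,\mathbb E\psi(W)$, which proves (7).

**Step 4: conclusion.** Take $j=n$ and $M=nt$. Then $V_n(t,nt)=A_n(nt)-H(nt)\le0$, so (7) gives
$$\mathbb E[(f-T(f,N))1_S]\le0.$$
Since $N\le f$ and $\nu$ is carried by $(0,x]$, equation (4) gives
$$T(f,N)\le T(x,N)=A_n(x)+\beta_n(x)(N-x).$$
Substituting and dividing by $\beta_n(x)$ proves the proposition. ∎

#### 3.1.3 Construction of the Auction

Let $G=\{t_1,\dots,t_L\}$ with $t_l=l/L$. Give these points the weights $\hat w(t_l)=1/t_l-1/t_{l+1}$ for $l<L$ and $\hat w(1)=1$. We also write $\hat w$ for product weights.

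**Lemma 3 (Chen, Gravin and Lu 2014).** *Let $\varphi:G^n\to[0,\infty)$ be nondecreasing, and suppose that $\sum_S\varphi\hat w\le\sum_SN\hat w$ for every upper set $S\subseteq G^n$. Then some auction that offers each buyer a random price in $G$, or no offer, based on the other bids earns $\varphi(v)$ at every $v\in G^n$.*

*Proof.* It suffices to find functions $p_i\ge0$, nondecreasing in $v_i$, with
$$\sum_ip_i=\varphi,\qquad \sum_{t\in G}\hat w(t)\,p_i(t,v_{-i})\le1.$$
Indeed, we then offer buyer $i$ the price $t_l$ with probability $[p_i(t_l,v_{-i})-p_i(t_{l-1},v_{-i})]/t_l$, where $p_i(t_0,\cdot)=0$. These probabilities add up to the second sum above, and her expected payment is $p_i(v)$.

By compactness, it is enough to treat $(1-\eta)\varphi$ for each $\eta\in(0,1)$. We may therefore assume that the hypothesis is strict for every nonempty $S$.

Start from $\alpha_i^0=0$ and iterate
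$$u^r(v)=\min\Big\{u\ge0:\ \sum_i\big(u-\alpha_i^r(v_{-i})\big)^+=\varphi(v)\Big\},$$
$$\alpha_i^{r+1}(v_{-i})=\min\Big\{\alpha\ge0:\ \sum_{t\in G}\hat w(t)\big(u^r(t,v_{-i})-\alpha\big)^+\le1\Big\}.$$
By induction, all these functions are nondecreasing in the bids and in $r$. If they stay bounded, their limits give the required payments
$$p_i(v)=\big(u(v)-\alpha_i(v_{-i})\big)^+.\tag{8}$$

Otherwise $S=\{v:u^r(v)\to\infty\}$ is a nonempty upper set. On each line in direction $i$ that meets $S$, we have $\alpha_i^{r+1}\to\infty$. For large $r$, the constraint defining $\alpha_i^{r+1}$ on such a line is tight, and points outside $S$ contribute nothing to it. These lines correspond to the points of $S$ with $v_i=1$. Therefore
$$\sum_SN\hat w=\sum_S\hat w\sum_i(u^r-\alpha_i^{r+1})^+\le\sum_S\hat w\sum_i(u^r-\alpha_i^r)^+=\sum_S\varphi\hat w,$$
which contradicts strictness. ∎

**Proposition 2.** *For every $x\in(0,n)$ and $\varepsilon>0$, some DSIC auction earns at least $\varphi_x(v)-\varepsilon$ at every $v\in[0,1]^n$.*

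*Proof.* Rounding down to $G$ maps $w$ on $[t_1,1]$ to $\hat w$. It preserves $N$, does not increase $\varphi_x$, and pulls upper sets back to upper sets. Proposition 1 thus gives $\sum_S\varphi_x\hat w\le\sum_SN\hat w$ for all upper sets $S\subseteq G^n$. Applying this to $S\cap\{\varphi_x>0\}$ shows that $\varphi_x^+$ satisfies the hypothesis of Lemma 3.

Round each bid up to $G$, use the auction of Lemma 3, and lower every offer by $1/L$. A buyer accepts whenever her rounded value would have accepted the original offer. The revenue is at least $\varphi_x(v)-n/L$. ∎

We call this the *target auction at level $x$*.

#### 3.1.4 Verification of the Minimax Value

If $c_0=1$, all values equal $1$ and the price $1$ is optimal. Suppose $c_0<1$.

For each $F\in\mathcal G$, some price in $G$ earns at least $c_0-1/L$. Since $\mathcal G$ is convex, the minimax theorem gives a single lottery over $G$ that earns this much for every $F\in\mathcal G$. Posting this random price to all buyers earns at least $nc_0-n/L$ under every $\mathbf F\in\mathcal F$.

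The maximizer in (1) is $x^*=\max\{x_\lambda,nc_0\}$. Let $\gamma=\lambda\beta_n(x^*)$. Then $\gamma\le1$, and $\gamma<1$ only if $x^*=nc_0$. With probability $\gamma$, run the target auction at level $x^*$. Otherwise post the random price. The expected revenue is at least
$$\gamma\Big(x^*+\frac{\mathbb Ef-A_n(x^*)}{\beta_n(x^*)}\Big)+(1-\gamma)nc_0-\frac nL=\lambda\,\mathbb Ef-\big(\lambda A_n(x^*)-x^*\big)-\frac nL.$$
Letting $L\to\infty$ matches (1). The low-information formula follows from $\lambda\beta_n(x_\lambda)=1$.

For the ratio, take $\lambda=nc_0/A_n(nc_0)$. Since $A_n$ is concave and $A_n(0)=0$, the maximum in (1) is zero. Also $\mathbb Ef\ge nc_0>0$ throughout $\mathcal F$. The ratio $\lambda$ is therefore approached, and it matches the upper bound stated after (1). This proves Theorem 1. ∎

### 3.2 Structure of Optimal DSIC Mechanisms

Formula (8) describes the target auction. One increasing potential $u$ serves all buyers. Given the other bids, buyer $i$ faces the price $t$ with weight $du/t$, and the lowest prices are deleted until the total weight is at most one. This parallels the one-buyer solution, where the weight is $dt/t$. We do not claim that the iteration is efficient for large $n$. Section 4.2 gives an efficient auction that is asymptotically optimal.

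With low information, the seller runs the target auction alone. With high information, she sometimes posts a safe price instead. Under support information that price is $a$, so she serves every buyer at the lowest possible value. This is the unlimited-supply counterpart of the pooling auction of Anunrojwong et al. (2023).

#### 3.2.1 Minimax Regret Objective

| $n$ | 1 | 2 | 3 |
|---|---|---|---|
| regime threshold $x_1/n$ | $1/e$ | $1/2$ | $(4-\sqrt2)/6$ |
| minimax regret, $a=0$ | $1/e$ | $1/2$ | $(10+\sqrt2)/18$ |
| maximin ratio, $a=1/2$ | $1/(1+\ln2)$ | $2/3$ | $12/17$ |

*Table 2: Exact values for small markets.*

**Corollary 1.** *For all $n$ and $c\in[0,1]$, we have $0\le A_n(nc)-nc\le\sqrt{nc(1-c)}$. Uniformly in $c$,*
$$A_n(nc)-nc=\sqrt{\frac{2nc(1-c)}\pi}+o(\sqrt n).$$
*Hence the minimax regret is at most $\sqrt n/2$. For fixed $c_0\le1/2$ it equals $(1+o(1))\sqrt{n/(2\pi)}$.*

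The proof is in Appendix A. In a large market, side information lowers the leading term of the regret only if it guarantees more than half of the upper bound per buyer.

#### 3.2.2 Maximin Ratio Objective

For values in $[a,b]$ with $0<a<b$, the optimal competitive ratio against the best price is exactly
$$1+\int_{na/b}^n\frac{\pi_n(y)}y\,dy .$$
By Corollary 1, for fixed $a$ and $b$ this is $1+(1+o(1))\sqrt{2(b/a-1)/(\pi n)}$.

### 3.3 Remark on the Case $n=1$

Here $\pi_1=1$, $\beta_1(x)=\ln(1/x)$ and $x_\lambda=e^{-1/\lambda}$. The minimax regret is $1/e$ for $a\le1/e$ and $a\ln(1/a)$ otherwise. The maximin ratio is $1/(1+\ln(1/a))$. These are the known one-buyer values.

## 4 Minimax Regret across Selling Environments

### 4.1 Limited Supply

Suppose there are $k<n$ units. The best price earns $f_k(v)=\max_tt\min\{k,N_t(v)\}$. For $k=1$ this is the highest value. A mechanism is *standard* if it never serves a bid strictly below the $k$th highest.

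**Theorem 2.**

1. *Let Nature choose any joint distribution on $[a,1]^n$. The minimax $\lambda$-regret against $f_k$ over standard mechanisms is $\max_{ka\le x\le k}\{\lambda A_k(x)-x\}$. For $a=0$, this is also the value over all DSIC mechanisms.*
2. *Let Nature choose any i.i.d. distribution on $[0,1]$. The minimax regret over all DSIC mechanisms is $(1+o(1))\sqrt{k/(2\pi)}$ as $k\to\infty$, uniformly in $n>k$.*

The upper bounds use the reduction to the $k$ highest bidders of Goldberg et al. (2006). The proof is in Appendix B.1.

### 4.2 Several Goods

Now each buyer receives at most one of $d$ alternatives, which may be bundles. Supply is again unlimited. Her type is a vector of values $\theta\in\Theta$, where $\Theta\subseteq[0,1]^d$ is Borel and contains $0$.

A *menu* $\omega$ is a compact set of pairs $(z,p)$ containing $(0,0)$. Here $z\ge0$ is a lottery with $\sum_lz_l\le1$, and $p\in[0,1]$ is its price. Let $r(\omega,\theta)$ be the highest price among the entries that maximize $\theta\cdot z-p$. Write $r(\omega,F)$ for its mean under $F$, and let $\mathrm{OPT}(F)$ be the supremum of $r(\omega,F)$ over all menus.

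**Definition 3.** A nonempty class $\mathcal C$ of menus is *parametric* if two conditions hold.

- The functions $r(\omega,\cdot)$, $\omega\in\mathcal C$, have finite pseudo-dimension.
- For some $D$ and every $n\ge2$, there is $\mathcal C_n\subseteq\mathcal C$ with $|\mathcal C_n|\le n^D$ such that each $\omega\in\mathcal C$ has an $\omega'\in\mathcal C_n$ with $r(\omega',\cdot)\ge r(\omega,\cdot)-1/n$.

Examples are posted prices, all deterministic menus, and all menus with a bounded number of entries. In each example $r$ is semialgebraic in finitely many parameters and the type, which gives the first condition (Goldberg and Jerrum 1995). Lemma 4 in Appendix B.2 gives the second.

Let $R_n(\mathcal C)$ be the minimax regret against $\sup_{\omega\in\mathcal C}\sum_ir(\omega,\theta_i)$, over all DSIC mechanisms and all type profiles. The seller is not restricted to offering menus from $\mathcal C$.

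For a finitely supported $F$, let $\xi_F(\omega)$ be the centered Gaussian process with the same covariances as $r(\omega,\theta)$ under $\theta\sim F$. Define
$$\Gamma(\varepsilon)=\sup_{F,\mathcal A}\ \mathbb E\max_{\omega\in\mathcal A}\xi_F(\omega),\qquad \Gamma=\lim_{\varepsilon\downarrow0}\Gamma(\varepsilon).$$
The supremum is over finitely supported $F$ and finite nonempty $\mathcal A\subseteq\mathcal C$ whose members all satisfy $r(\omega,F)\ge\mathrm{OPT}(F)-\varepsilon$. Thus $\Gamma$ is the largest Gaussian width of a family of menus that are nearly optimal for one distribution.

**Definition 4 (sampling auction).** Let $\mathcal K$ be a finite class of menus, and let $\tau=n^{1/3}$ and $K=\lceil n^{3/4}\rceil<n$. For each buyer, the auction $\mathrm{SA}(\mathcal K)$ proceeds as follows.

1. Draw $\ell\in\{0,\dots,n-1\}$ with probability proportional to $\binom{2\ell}\ell4^{-\ell}$.
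2. Draw a uniformly random set $B$ of $\max\{\ell,K\}$ other buyers.
3. Offer $\omega\in\mathcal K$ with probability proportional to $\exp\big(\sum_{j\in B}r(\omega,\theta_j)/\tau\big)$.

The law of $\ell$ is that of $\mathrm{Bin}(n-1,U^2)$ with $U$ uniform on $[0,1]$. The auction is DSIC and runs in time polynomial in $n$ and $|\mathcal K|$, given access to $r$.

**Theorem 3.** *For every parametric class $\mathcal C$, the constant $\Gamma$ is finite and*
$$R_n(\mathcal C)=(\Gamma+o(1))\sqrt n .$$
*The same holds if Nature is restricted to i.i.d. distributions. For each $\varepsilon>0$, a combination of two sampling auctions has regret at most $(\Gamma(4\varepsilon)+o(1))\sqrt n$ at every profile.*

The proof is in Appendix B.2. The second sampling auction is used only when menus outside $\mathcal C$ are clearly better. For posted prices it is unnecessary, and Corollary 1 gives $\Gamma=1/\sqrt{2\pi}$.

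## 5 Extensions and Conclusion

For the sale of a good in unlimited supply, we have determined the optimal guarantee against the best price for every number of buyers, under a broad family of side information and any dependence structure. With several goods, one sampling rule attains the optimal leading constant for every parametric benchmark.

These results bear on the second-best benchmark. With i.i.d. values and unlimited supply, the Bayesian optimal revenue is at most $\mathbb Ef$. All guarantees in Theorem 1 therefore hold against it, with no regularity assumption. Under support information, suppose that values may be independent but not identically distributed. Then Theorem 1 is also exact against the best single price for the true distribution, because Nature can choose point masses.

Two problems remain open. One is the exact minimax regret against the Bayesian optimum for i.i.d. values, which Theorem 1 only bounds from above. The other is limited supply with $a>0$, where mechanisms that pool low bidders may improve on Theorem 2(1).

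## References

- Anunrojwong, J. (2026). Robust multi-unit auctions. arXiv:2612.43099.
- Anunrojwong, J., Balseiro, S. R., and Besbes, O. (2023). Robust auction design with support information. arXiv:2305.09065.
- Azéma, J., and Yor, M. (1979). Une solution simple au problème de Skorokhod. *Séminaire de Probabilités XIII*.
- Balcan, M.-F., Blum, A., Hartline, J. D., and Mansour, Y. (2008). Reducing mechanism design to algorithm design via machine learning. *J. Comput. Syst. Sci.* 74.
- Bergemann, D., and Schlag, K. (2008). Pricing without priors. *J. Eur. Econ. Assoc.* 6.
- Chatterjee, S. (2006). A generalization of the Lindeberg principle. *Ann. Probab.* 34.
- Chen, N., Gravin, N., and Lu, P. (2014). Optimal competitive auctions. *STOC*.
- Daniels, H. E. (1945). The statistical theory of the strength of bundles of threads. I. *Proc. Roy. Soc. A* 183.
- Dudley, R. M. (1967). The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. *J. Funct. Anal.* 1.
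- Eren, S., and Maglaras, C. (2010). Monopoly pricing with limited demand information. *J. Revenue Pricing Manag.* 9.
- Goldberg, A. V., Hartline, J. D., and Wright, A. (2001). Competitive auctions and digital goods. *SODA*.
- Goldberg, A. V., Hartline, J. D., Karlin, A. R., and Saks, M. (2004). A lower bound on the competitive ratio of truthful auctions. *STACS*.
- Goldberg, A. V., Hartline, J. D., Karlin, A. R., Saks, M., and Wright, A. (2006). Competitive auctions. *Games Econ. Behav.* 55.
- Goldberg, P. W., and Jerrum, M. R. (1995). Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers. *Mach. Learn.* 18.
- Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory A* 69.
- Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58.
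- Myerson, R. B. (1981). Optimal auction design. *Math. Oper. Res.* 6.
- Segal, I. (2003). Optimal pricing mechanisms with unknown demand. *Amer. Econ. Rev.* 93.

## Appendix A: Proofs for Section 3

We use the following theorem of Daniels (1945). Take $m$ i.i.d. uniform points in $[0,1]$, and let $\Lambda\ge m$ be positive. The probability that every interval $[0,s]$ contains at most $\Lambda s$ of the points is $1-m/\Lambda$.

### Proof of Lemma 1

**Part 1.** Let $c=x/j$. Write $v_i=\min\{1,c/Q_i\}$ with the $Q_i$ i.i.d. uniform. The running maximum $M_t=\max_{c\le s\le t}sN_s$ is absolutely continuous. It satisfies $M_c=x$ and $M_1=f$, and its derivative is $N_t1\{tN_t=M_t\}$ almost everywhere.

Fix $t\in(c,1)$ and let $q=c/t$, so that $N_t\sim\mathrm{Bin}(j,q)$. Given $N_t=i$, the other $j-i$ points $Q_l$ are uniform on $(q,1)$. The event $tN_t=M_t$ says that each interval $(q,q']$ contains at most $(i/q)(q'-q)$ of them. This is impossible if $i<jq$. Otherwise Daniels' theorem with $\Lambda=i(1-q)/q$ gives the probability $(i-jq)/(i(1-q))$. Consequently
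$$\mathbb Ef=x+\int_c^1\frac{\mathbb E(N_t-jq)^+}{1-q}\,dt,\qquad q=c/t.\tag{9}$$

Let $b_j(i)=\Pr(\mathrm{Bin}(j,q)=i)$. Then
$$(i-jq)\,b_j(i)=jq(1-q)\,[b_{j-1}(i-1)-b_{j-1}(i)].$$
Summing over $i>jq$ shows that the integrand in (9) is $jq\,\pi_j(jq)$. The substitution $y=x/t$ gives $\mathbb Ef=A_j(x)$.

**Part 2.** For $i\le y<i+1$, the function $\pi_j(y)$ is a constant multiple of $y^i(j-y)^{j-1-i}$. It is continuous at the integers because $b_{j-1}(i)=b_{j-1}(i-1)$ when $q=i/j$. It equals $1$ at both endpoints.

Between integers, $\beta_j'(y)=-(y\pi_j(y))'/y$. The logarithmic derivative of $y\pi_j(y)$ is
$$\frac{i+1}y-\frac{j-1-i}{j-y},$$
which is positive for $y<i+1$. So $\beta_j$ is strictly decreasing. Its values at the endpoints follow from the definition.

**Part 3.** We first rewrite $\beta_j$. Let $x\le z\le1$. Capping values at $1$ does not affect whether some price earns at least $z$. Daniels' theorem thus gives $\Pr(f\ge z)=x/z$.

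The event $f>1$ requires two values above $1/j$, so it has probability $O(x^2)$. Hence $A_j(x)=x+x\ln(1/x)+O(x^2)$ as $x\downarrow0$. It follows that
$$\int_x^j\frac{\pi_j(y)}y\,dy=\ln\frac1x+\int_0^x\frac{1-\pi_j(y)}y\,dy,$$
since both sides have the same derivative and their difference tends to zero as $x\downarrow0$. Therefore
$$\beta_j(x)=\ln\frac1x+\big(1-\pi_j(x)\big)+\int_0^x\frac{1-\pi_j(y)}y\,dy .$$

It now suffices to show that $\pi_{j+1}\le\pi_j$ on $[0,j]$. Their ratio is continuous and equals $1$ at $0$. On $(i,i+1)$, its logarithmic derivative is
$$\frac{j-1-i}{j-y}-\frac{j-i}{j+1-y}=\frac{y-i-1}{(j-y)(j+1-y)}<0 .$$
Thus $\beta_j\le\beta_{j+1}$ on $(0,j]$. Beyond $j$, we have $\beta_j=0\le\beta_{j+1}$. ∎

### Proof of Corollary 1

Use (9) with $j=n$. By the Cauchy–Schwarz inequality,
$$\mathbb E(N_t-nq)^+\le\tfrac12\sqrt{nq(1-q)}.$$
By the central limit theorem, the left side is asymptotic to $\sqrt{nq(1-q)/(2\pi)}$. Moreover,
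$$\int_c^1\sqrt{\frac q{1-q}}\,dt=2\sqrt{c(1-c)}.$$
This proves the upper bound and, by dominated convergence, the pointwise limit.

The functions $(A_n(nc)-nc)/\sqrt n$ are concave in $c$ and lie between $0$ and $\sqrt{c(1-c)}$. Their convergence is therefore uniform. The statements about regret follow from Theorem 1. ∎

## Appendix B: Proofs for Section 4

### B.1 Proof of Theorem 2

**Part 1.** Select the $k$ highest bidders, breaking ties by index. Run the $k$-buyer auction of Theorem 1 on their bids, and raise each offer to the $(k+1)$th highest bid if it is lower.

The selected set and a selected buyer's offer do not change when she raises her bid. Each winner pays her threshold bid, so the mechanism is DSIC and standard. Raising the offers loses no sale. The benchmark $f_k$ equals $f$ on the selected bids, and the guarantee of Theorem 1 holds at every profile in $[a,1]^k$. This proves the upper bound.

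For the lower bound, draw $k$ values from $\mu_c$ with $c>a$ and set the others to $a$. The latter buyers pay at most zero if the mechanism is standard, or if $a=0$. The revenue is at most $kc$, and the expected benchmark is $A_k(kc)$.

**Part 2.** The upper bound follows from Part 1 and Corollary 1.

For the lower bound, draw all values from $\mu_c$ with $c=k/(2n)$. Every mechanism earns at most $k/2$. Let $s$ be the $(k+1)$th highest value. Given $s$, the top $k$ values, in random order, are i.i.d. $\mu_s$. Hence $\mathbb Ef_k=\mathbb EA_k(ks)$ and
$$\mathbb E[ks]=\mathbb E\min\{k,N\}\ge\frac k2-\frac{\mathrm{Var}(N)}{2k}\ge\frac k2-\frac14 .$$
Here we used $\mathbb EN=k/2$ and $(N-k)^+\le(N-k/2)^2/(2k)$. The regret is thus at least $\mathbb E[A_k(ks)-ks]-1/4$.

For $t\ge c$, the count $N_t$ is binomial with mean $k/(2t)$. Chebyshev's inequality gives $s\to1/2$ in probability, uniformly in $n>k$. Corollary 1 completes the proof. ∎

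### B.2 Proof of Theorem 3

We begin with two standard tools. The first is the price-discount argument, as used by Balcan et al. (2008).

**Lemma 4.** *Let $1/\eta$ be an integer and $\delta=\sqrt{(d+1)\eta}\le1$. In a menu, round down each coordinate of $z$ and each discounted price $(1-\delta)p$ to a multiple of $\eta$. The payment of every type falls by at most $3\delta$.*

*Proof.* Suppose $\theta$ chose $(z,p)$ before and now chooses the image $(y',q')$ of $(y,q)$. Comparing with the image of $(z,p)$ gives
$$\theta\cdot z-p+\delta p-d\eta\le\theta\cdot y'-q'\le\theta\cdot y-q+\delta q+\eta\le\theta\cdot z-p+\delta q+\eta .$$
So $q\ge p-\delta$, and $q'\ge q-\delta-\eta\ge p-3\delta$. ∎

In particular, for each $\varepsilon>0$ there is a finite class $\mathcal D_\varepsilon$ that approximates every menu from below within $\varepsilon$, at all types.

The second tool is Lindeberg's argument with a smoothed maximum (Chatterjee 2006).

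**Lemma 5.** *Let $\mathcal A$ be a finite class of menus, let $\theta_1,\dots,\theta_K$ be i.i.d. from $F$, and let $Z(\omega)=\sum_j[r(\omega,\theta_j)-r(\omega,F)]$. For an absolute constant $C$,*
$$\Big|\mathbb E\max_{\mathcal A}Z-\sqrt K\,\mathbb E\max_{\mathcal A}\xi_F\Big|\le CK^{1/3}\ln^{3/2}(2|\mathcal A|).$$

*Proof.* The function $\sigma\ln\sum_\omega e^{y_\omega/\sigma}$ is within $\sigma\ln|\mathcal A|$ of $\max_\omega y_\omega$. Its third derivative in a direction $u$ is at most $8\|u\|_\infty^3/\sigma^2$ in absolute value.

Replace the $K$ summands, one at a time, by independent copies of $\xi_F$. The first two moments agree, and $\mathbb E\|\xi_F\|_\infty^3=O(\ln^{3/2}(2|\mathcal A|))$. Each replacement therefore costs $O(\sigma^{-2}\ln^{3/2}(2|\mathcal A|))$. Take $\sigma=K^{1/3}$. ∎

**Step 1: the lower bound.** Let types be i.i.d. from a finitely supported $F$. Every DSIC mechanism earns at most $n\,\mathrm{OPT}(F)$. To see this, fix the other reports and list one buyer's outcomes for the types in the support of $F$ and for type $0$. Type $0$ has the lowest payment, which is at most zero. Subtracting it from all payments and adding $(0,0)$ gives a menu that earns at least as much.

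Finite pseudo-dimension bounds the $L^2(F)$ covering numbers at radius $\delta$ by a polynomial in $1/\delta$, uniformly in $F$ (Haussler 1995). Dudley's (1967) entropy bound then has two consequences. First, $\Gamma(\varepsilon)<\infty$. Second, for each $\eta>0$, every finite $\mathcal A\subseteq\mathcal C$ has a subset whose Gaussian width is within $\eta$ of that of $\mathcal A$ and whose size is bounded in terms of $\eta$ and $\mathcal C$ alone.

Since $\Gamma(1/n)\ge\Gamma$, we can choose $F$ and a family of $(1/n)$-optimal menus of such bounded size with width at least $\Gamma-2\eta$. By Lemma 5, every mechanism has expected regret at least
$$(\Gamma-2\eta)\sqrt n-O_\eta(n^{1/3})-1$$
under $F^n$. This proves the lower bound in both models.

**Step 2: a telescoping bound.** Fix a profile with empirical distribution $\hat F$, and a class $\mathcal K$ with $\ln|\mathcal K|=O(\ln n)$. For a set $B$ of buyers, write
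$$r(\omega,B)=\sum_{j\in B}r(\omega,\theta_j),\qquad \Phi(B)=\tau\ln\sum_{\omega\in\mathcal K}e^{r(\omega,B)/\tau}.$$
Let $g_B$ be the offer distribution in step 3 of Definition 4. For a uniformly random set $B$ of size $\ell$ and a uniformly random $i\notin B$, define
$$\phi_\ell=\frac{\mathbb E\Phi(B)}\ell,\qquad e_\ell=\mathbb E\,\mathbb E_{\omega\sim g_B}r(\omega,\theta_i).$$
Thus $e_\ell$ is the average payment when the sample size is $\ell$.

Pass from $\Phi(B)$ to $\Phi(B\cup\{i\})$ by giving buyer $i$ a weight that rises from $0$ to $1$. The derivatives at the two ends are the means of $r(\omega,\theta_i)$ under $g_B$ and under $g_{B\cup\{i\}}$. The third derivative is at most $\tau^{-2}$ in absolute value. By symmetry and $\Phi\ge\max_\omega r(\omega,\cdot)$, the derivative at $1$ has expectation at most $\phi_{\ell+1}$. The trapezoid rule gives
$$2\big[(\ell+1)\phi_{\ell+1}-\ell\phi_\ell\big]\le e_\ell+\phi_{\ell+1}+\tau^{-2},$$
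that is,
$$e_\ell\ge(2\ell+1)\phi_{\ell+1}-2\ell\phi_\ell-\tau^{-2}.\tag{10}$$

Let $\rho_\ell$ be the probability of $\ell$ in step 1 of Definition 4, extended to $\ell=n$ by the same formula. Then $(2\ell+1)\rho_\ell=(2\ell+2)\rho_{\ell+1}$. Hence $\sum_{j<\ell}\rho_j=2\ell\rho_\ell$ and $2n\rho_n=1$. Since $\sqrt\ell\binom{2\ell}\ell4^{-\ell}$ is increasing, $2K\rho_K\le\sqrt{K/n}$.

Multiply (10) by $\rho_\ell$ and sum over $K\le\ell<n$. The sum telescopes. The remaining probability $2K\rho_K$ uses the sample size $K$. The revenue per buyer is therefore at least
$$\phi_n-2K\rho_K(\phi_K-e_K)-\tau^{-2},\tag{11}$$
and $\phi_n\ge r^*:=\max_{\omega\in\mathcal K}r(\omega,\hat F)$.

**Step 3: the boundary term.** Let $B$ be uniform of size $K$, let $\hat\omega\sim g_B$, and let $Z(\omega)=r(\omega,B)-Kr(\omega,\hat F)$. We have
$$\Phi(B)\le\mathbb E[r(\hat\omega,B)\mid B]+\tau\ln|\mathcal K|,\qquad e_K=\frac{\mathbb E\,r(\hat\omega,B^c)}{n-K}.$$
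These give
$$K(\phi_K-e_K)\le\tau\ln|\mathcal K|+\frac n{n-K}\,\mathbb EZ(\hat\omega).\tag{12}$$

The expectation of a convex function of a vector-valued sample sum is no larger without replacement than with replacement (Hoeffding 1963). So $Y=\max_{\mathcal K}|Z|$ satisfies $\mathbb EY^2=O(K\ln n)$, and Lemma 5 bounds the expected maximum of $Z$ from above.

Fix $\varepsilon>0$ and let $\mathcal A=\{\omega\in\mathcal K:r(\omega,\hat F)\ge r^*-\varepsilon\}$. The offer $\hat\omega$ nearly maximizes revenue on $B$, so
$$K\,\mathbb E[r^*-r(\hat\omega,\hat F)]\le\tau\ln|\mathcal K|+2\,\mathbb EY .$$
Markov's inequality gives $\Pr(\hat\omega\notin\mathcal A)=O(\varepsilon^{-1}\sqrt{\ln n/K})$. By the Cauchy–Schwarz inequality and Lemma 5,
$$\mathbb EZ(\hat\omega)\le\mathbb E\max_{\mathcal A}Z+2\,\mathbb E[Y;\,\hat\omega\notin\mathcal A]\le\sqrt K\,\mathbb E\max_{\mathcal A}\xi_{\hat F}+o(\sqrt K).$$

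Now combine (11) and (12). The terms $n/\tau^2$ and $\sqrt{n/K}\,\tau\ln|\mathcal K|$ are $o(\sqrt n)$. The Gaussian width is nonnegative and $O(\sqrt{\ln n})$, so the factor $n/(n-K)$ also contributes $o(\sqrt n)$. Uniformly over profiles,
$$\mathrm{Rev}(\mathrm{SA}(\mathcal K))\ge nr^*-\sqrt n\,\mathbb E\max_{\mathcal A}\xi_{\hat F}-o(\sqrt n).\tag{13}$$

**Step 4: combining two auctions.** Let
$$\Delta=\max_{\mathcal D_\varepsilon}r(\cdot,\hat F)-\max_{\mathcal C_n}r(\cdot,\hat F),\qquad \chi(\Delta)=\min\{1,(\Delta/\varepsilon-1)^+\}.$$
Let $\Delta_i$ be the same difference with $\theta_i$ replaced by $0$, so that $|\Delta_i-\Delta|\le1/n$.

Give buyer $i$ her offer from $\mathrm{SA}(\mathcal D_\varepsilon)$ with probability $\chi(\Delta_i)$, and from $\mathrm{SA}(\mathcal C_n)$ otherwise. Her offer does not depend on her report, so this mechanism is DSIC. Its revenue is within $1/\varepsilon$ of the mixture of the two auctions with weight $\chi(\Delta)$. The benchmark is at most $n\max_{\mathcal C_n}r(\cdot,\hat F)+1$. We bound each auction whenever it has positive weight in this mixture.

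- If $\chi(\Delta)>0$, then $\Delta>\varepsilon$. By (13), $\mathrm{SA}(\mathcal D_\varepsilon)$ exceeds the benchmark for all large $n$.
- If $\chi(\Delta)<1$, then $\mathrm{OPT}(\hat F)\le\max_{\mathcal C_n}r(\cdot,\hat F)+3\varepsilon$. For $\mathcal K=\mathcal C_n$, every member of $\mathcal A$ is then $4\varepsilon$-optimal. By (13), $\mathrm{SA}(\mathcal C_n)$ has regret at most $(\Gamma(4\varepsilon)+o(1))\sqrt n$.

The combined mechanism therefore has regret at most $(\Gamma(4\varepsilon)+o(1))\sqrt n$ at every profile. Letting $\varepsilon\downarrow0$ matches Step 1.

For posted prices, $\mathrm{OPT}(\hat F)\le\max_{\mathcal C_n}r(\cdot,\hat F)+1/n$ at every profile, so $\mathrm{SA}(\mathcal C_n)$ alone suffices. ∎
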